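# A short proof that myopic deviations converge to the partial mean field equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Dayanıklı, Delarue and Laurière proved that when players gradually abandon a social optimum and best-respond myopically, the population converges to a $p$-partial mean field equilibrium. We give a self-contained proof in two steps. One use of Cauchy–Schwarz reduces their linear-quadratic game to a quadratic polynomial. The iterates are then an explicit sum dominated by a geometric series. The proof also gives the sharp convergence threshold. A separate short argument proves their nonlinear extension, with an explicit smallness condition.

## 1. The theorem and what is new

### The model

Fix $T>0$ and $q,x_0\in\mathbb R$. Controls are square-integrable and progressively measurable. A player facing a population with terminal mean $m$ has state and cost

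$$
dX_t=\alpha_t\,dt+dW_t,\quad X_0=x_0,\qquad
J(\alpha;m)=\frac12\,\mathbb E\Big[\int_0^T(X_t^2+\alpha_t^2)\,dt+(X_T-qm)^2\Big].
$$

A *best response* to $m$ minimizes $J(\cdot\,;m)$. The *social optimum* minimizes $J(\alpha;\mathbb EX_T^\alpha)$, and we write $M$ for its terminal mean. A *$p$-partial equilibrium* is a best response $\alpha$ to the population mean

$$m=(1-p)M+p\,\mathbb EX_T^\alpha .$$

For $p=1$ this is the usual mean field Nash equilibrium.

Given a schedule $p_0,p_1,\ldots\in[0,1]$, the fraction of deviators in round $n$ is

$$\pi_n=1-\prod_{i<n}(1-p_i).$$

It increases to a limit $p\in[0,1]$. The *deviation process* starts at $m_0=M$. In round $n\ge1$ the deviators play the best response $\alpha^n$ to $m_{n-1}$, and

$$m_n=(1-\pi_n)M+\pi_n\,\mathbb EX_T^{\alpha^n}.$$

Put

$$\kappa=\tfrac12(1-e^{-2T}),\qquad a=e^{-T}x_0,\qquad c=\kappa q .$$

**Theorem 1.**

1. If $(m_n)$ converges, its limit is the population mean of a $p$-partial equilibrium. If $pc\ne1$, this equilibrium is unique and the limit is $(1-p)M+pz_p$, where
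$$M=\frac{a}{1-\kappa(2q-q^2)},\qquad z_p=\frac{a+c(1-p)M}{1-pc}.$$
2. If $p|c|<1$, then $(m_n)$ converges.
3. If $p|c|\ge1$, $x_0\neq0$ and $q\notin\{0,1\}$, then $(m_n)$ diverges for some schedule with limiting fraction $p$.

### Previous results

Theorem 4.23 of [1], the only result stated there as a theorem, consists of part 1 and of part 2 under the stronger hypothesis $|c|<1$. The proof there has two stages.

- Three Pontryagin forward–backward systems are solved, two of them by integrating Riccati equations. This gives $M$, the best response and $z_p$ (Propositions 4.18, 4.20 and 4.21).
- The sequence $(m_n)$ is shown to be bounded, and then Cauchy, by iterating a two-index estimate and splitting the result into three parts.

Remark 4.25 and Appendix D.5 of [1] extend the convergence to nonlinear costs with small coupling. That proof uses forward–backward SDEs and Delarue's gradient estimate [2].

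I know of no other proof of these results. Numbering and comparisons refer to the arXiv text of [1]; I have not compared the journal version.

The stability of contractive iterations under perturbation is classical [3, 4]. It could replace the Cauchy estimate in [1], but it would leave the control-theoretic stage untouched. We do not invoke it.

### What is new

- **A simpler proof of both stages.** Section 2 is the whole proof of Theorem 1. It needs no maximum principle, backward SDE, Riccati equation, a priori bound or Cauchy estimate. It uses no result of [1].
- **The sharp threshold.** The condition $|c|<1$ is improved to $p|c|<1$, which is optimal by part 3.
- **The nonlinear extension, made explicit.** Section 3 proves it by adding two cost inequalities, without forward–backward SDEs. Theorem 1 does not depend on that section.

The individual tools are standard. The contribution is the shorter route and the resulting constants.

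## 2. Proof of Theorem 1

**Step 1: the game is a quadratic polynomial.** Use $\beta=\alpha+X$ as the control, so that $dX_t=(\beta_t-X_t)\,dt+dW_t$. This linear equation is uniquely solvable, so $\alpha\mapsto\beta$ is a bijection of the set of controls. With $h_t=e^{t-T}$,

$$z:=\mathbb EX_T=a+\mathbb E\int_0^Th_t\beta_t\,dt,\qquad \int_0^Th_t^2\,dt=\kappa .$$

Itô's formula gives $\mathbb EX_T^2=x_0^2+T+2\,\mathbb E\int_0^TX_t\alpha_t\,dt$. Hence

$$2J(\alpha;m)=x_0^2+T+\mathbb E\int_0^T\beta_t^2\,dt-2qmz+q^2m^2. \tag{1}$$

By Cauchy–Schwarz, $\mathbb E\int_0^T\beta_t^2\,dt\ge (z-a)^2/\kappa$. For each $z\in\mathbb R$, exactly one control with terminal mean $z$ attains equality, namely $\beta=(z-a)h/\kappa$. So the player and the planner each choose only a number $z$, at cost

$$j(z,m)=(z-a)^2/\kappa-2qmz+q^2m^2 .$$

The player minimizes $j(\cdot\,,m)$. Her best response is therefore unique, with terminal mean

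$$z=a+cm .$$

The planner minimizes $j(z,z)$, which is strictly convex because $2q-q^2\le1<1/\kappa$. Its minimizer is the stated $M$.

**Step 2: the iterates are an explicit sum.** By Step 1,

$$m_n=(1-\pi_n)M+\pi_n(a+cm_{n-1}). \tag{2}$$

If $m_n\to m$, then $m=(1-p)M+p(a+cm)$. This says exactly that the best response to $m$ is a $p$-partial equilibrium with population mean $m$. For $pc\neq1$ the equation has a single solution, and then $a+cm=z_p$. This proves part 1.

Put $D=a+cM-M$. Then (2) reads $m_n-M=\pi_n\big(D+c(m_{n-1}-M)\big)$. Since $m_0=M$,

$$\boxed{\;m_n=M+D\sum_{k=0}^{n-1}c^k\,\pi_n\pi_{n-1}\cdots\pi_{n-k}\;} \tag{3}$$

As $n\to\infty$, the $k$-th term tends to $p(pc)^k$, and its absolute value is at most $(p|c|)^k$. If $p|c|<1$, dominated convergence gives $m_n\to M+pD/(1-pc)$. This proves part 2.

For part 3, the formula for $M$ gives $D=c(q-1)M\neq0$. Take $p_0=p$ and $p_i=0$ for $i\ge1$. Then (3) becomes $m_n=M+pD\sum_{k<n}(pc)^k$, which diverges. ∎

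**Remarks.** In the cases $x_0=0$ or $q\in\{0,1\}$ excluded from part 3, we have $D=0$ and the process is constant. The best response to $m$ is $\beta=qmh$, so whenever $m_n$ converges, the controls and trajectories converge too. A constant positive schedule has $p=1$, so its limit, when it exists, is a Nash equilibrium; this is Corollary 4.24 of [1].

## 3. The nonlinear extension

### Setting and statement

The general model of [1] has a state in $\mathbb R^d$, a constant $\sigma\in\mathbb R\setminus\{0\}$, and a square-integrable initial state $X_0=\xi$:

$$
dX_t=\alpha_t\,dt+\sigma\,dW_t,\qquad
J(\alpha;\mu)=\mathbb E\Big[\int_0^T\big(\tfrac12|\alpha_t|^2+f(X_t,\mu_t)\big)dt+g(X_T,\mu_T)\Big].
$$

Here $\mu$ is a *flow*, meaning a continuous map $[0,T]\to\mathcal P_2(\mathbb R^d)$. With $\mathcal W_r$ the Wasserstein distance, write

$$\mathsf d_r(\mu,\mu')=\sup_t\mathcal W_r(\mu_t,\mu'_t),\qquad |\mu|=\mathsf d_2(\mu,\delta_0),\qquad \|X\|^2=\mathbb E\sup_t|X_t|^2 .$$

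**Assumption (A).** Fix $r\in\{1,2\}$. Each $\varphi\in\{f,g\}$ is continuous and is $C^1$ in $x$. For all $x,y\in\mathbb R^d$ and $\eta,\eta'\in\mathcal P_2(\mathbb R^d)$,

$$
|\nabla\varphi(x,\eta)-\nabla\varphi(y,\eta')|\le L_\varphi|x-y|+K_\varphi\mathcal W_r(\eta,\eta'),\qquad
|\nabla\varphi(x,\delta_0)|\le b_\varphi .
$$

The hypotheses of [1], namely Assumptions 2.2 and 2.3(i), imply (A) with $r=2$. The proof in Appendix D.5 of [1] uses $r=1$. We cover both cases.

Set $L=TL_f+L_g$, $K=TK_f+K_g$ and $b=Tb_f+b_g$. Then

$$B(\mu):=T\sup_{t,x}|\nabla f(x,\mu_t)|+\sup_x|\nabla g(x,\mu_T)|\le b+K\,\mathsf d_r(\mu,\delta_0). \tag{4}$$

Lemma 3 below shows that each flow $\mu$ has a unique best response, given by a feedback $-\theta^\mu(t,x)$. Let $X^\mu$ be its state process. Call $\Gamma\in\mathbb R$ *admissible for $\mu$* if

$$\big(\theta^\mu(t,x)-\theta^\mu(t,y)\big)\cdot(x-y)\ge-\Gamma|x-y|^2\qquad\text{for all }t,x,y. \tag{5}$$

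Any spatial Lipschitz constant of $\theta^\mu$ is admissible.

Let $\nu$ be the flow of a social optimum; in fact any flow will do. Define the mixture

$$\mu[s,X]_t=(1-s)\nu_t+s\,\mathrm{Law}(X_t).$$

The deviation process is

$$\mu^0=\nu,\qquad X^n=X^{\mu^{n-1}},\qquad \mu^n=\mu[\pi_n,X^n].$$

A flow $\mu$ is a $p$-partial equilibrium if $\mu=\mu[p,X^\mu]$. Put

$$\lambda=p^{1/r}K,\qquad \Lambda(\Gamma)=\int_0^Te^{2\Gamma t}\,dt .$$

**Theorem 2.** Assume (A).

1. If $\mu^n$ converges in $\mathsf d_r$ to a flow $\mu$, then $\mu$ is a $p$-partial equilibrium. Moreover $\|X^n-X^\mu\|\to0$ and $\mathsf d_2(\mu^n,\mu)\to0$.
2. If $\Gamma$ is admissible for every $\mu^n$ and $\lambda\Lambda(\Gamma)<1$, then $\mu^n$ converges.
3. If $\sup_nB(\mu^n)\le B<\infty$, then $\Gamma=L+B^2/\sigma^2$ is admissible for every $\mu^n$. If $\lambda T<1$, one can take
$$B=\frac{b+K|\nu|+\lambda\|\xi+\sigma W\|}{1-\lambda T}.$$

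In particular, the process converges if any one of $T$, $K$, $p$ is small enough while the other constants stay bounded and $\sigma$ is fixed. If $\nabla f$ and $\nabla g$ are globally bounded, one can also take $B=T\sup|\nabla f|+\sup|\nabla g|$.

### Two lemmas

The first lemma is the classical Hopf–Cole verification argument; see [5, Chapter VI]. We include the proof to obtain the constant.

**Lemma 3.** Let $\mu$ be a flow with $B(\mu)\le B$. There is a continuous function $\theta=\theta^\mu$, bounded by $B$ and $(L+B^2/\sigma^2)$-Lipschitz in $x$, such that every control satisfies

$$J(\alpha;\mu)=C(\mu)+\frac12\,\mathbb E\int_0^T|\alpha_t+\theta(t,X_t^\alpha)|^2\,dt, \tag{6}$$

with $C(\mu)$ independent of $\alpha$. Hence the unique best response is given by the strong solution of $dX_t=-\theta(t,X_t)\,dt+\sigma\,dW_t$.

*Proof.* Define

$$F(t,x)=\int_t^Tf\big(x+\sigma(W_s-W_t),\mu_s\big)\,ds+g\big(x+\sigma(W_T-W_t),\mu_T\big),$$

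$$v=\mathbb Ee^{-F/\sigma^2},\qquad u=-\sigma^2\log v,\qquad \theta=\nabla u .$$

Pathwise, $\nabla F$ is bounded by $B$ and is $L$-Lipschitz in $x$. Since $f$ and $g$ grow at most linearly in $x$, the weight $e^{-F/\sigma^2}$ has an integrable bound, locally uniformly in $(t,x)$. Therefore $\theta=\langle\nabla F\rangle$, where $\langle\cdot\rangle$ denotes expectation with density $e^{-F/\sigma^2}/v$.

By Fubini, $\theta(t,\cdot)$ is locally absolutely continuous on each line. If the line has unit direction $e$, then almost everywhere on it

$$\partial_e\theta=\langle\partial_e\nabla F\rangle-\sigma^{-2}\big(\langle\nabla F\,\partial_eF\rangle-\langle\nabla F\rangle\langle\partial_eF\rangle\big).$$

The covariance has norm at most $B^2$ by Cauchy–Schwarz. This proves both bounds on $\theta$.

Let $S_\tau$ be the semigroup of $\sigma W$. The Markov property gives Duhamel's formula

$$v(t)=S_{T-t}v(T)-\sigma^{-2}\int_t^TS_{s-t}\big[f(\cdot\,,\mu_s)v(s)\big]\,ds .$$

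Both $fv$ and $\nabla(fv)$ are continuous, with at most exponential growth in $x$. So the second derivatives of the integrand are $O((s-t)^{-1/2})$ locally in $x$, and we may differentiate. Thus $v$ is $C^{1,2}$ for $t<T$, and $\partial_tv+\frac{\sigma^2}2\Delta v=fv/\sigma^2$. Equivalently,

$$\partial_tu+\tfrac{\sigma^2}2\Delta u-\tfrac12|\theta|^2+f=0,\qquad u(T,\cdot)=g(\cdot\,,\mu_T).$$

Itô's formula now gives

$$du(t,X_t^\alpha)=\big(\tfrac12|\theta|^2+\alpha_t\cdot\theta-f\big)\,dt+\sigma\theta\cdot dW_t .$$

Integrate, using the continuity of $u$ at $T$, and take expectations. Since $\theta$ is bounded, this yields (6) with $C(\mu)=\mathbb Eu(0,\xi)$. ∎

The second lemma replaces the forward–backward stability analysis of [1]. It follows the principle that quadratic growth makes minimizers Lipschitz-stable [6]. Its Gronwall step is the one used for transport inequalities in [7]. Two optimality inequalities are added in the same way in the uniqueness proof of [1, Proposition 4.7].

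**Lemma 4.** If $\Gamma$ is admissible for $\mu$ and $\mu'$, then

$$\|X^\mu-X^{\mu'}\|\le K\Lambda(\Gamma)\,\mathsf d_r(\mu,\mu').$$

*Proof.* Let $(\alpha,X)$ and $(\alpha',X')$ be the two optimal pairs. Put $Z=X'-X$ and $\beta_t=\alpha'_t+\theta^\mu(t,X'_t)$. The noise cancels, so $Z_0=0$ and

$$\dot Z_t=\beta_t-\big(\theta^\mu(t,X'_t)-\theta^\mu(t,X_t)\big).$$

By (5), $\frac{d}{dt}|Z_t|\le|\beta_t|+\Gamma|Z_t|$ almost everywhere. Hence $|Z_t|\le\int_0^te^{\Gamma(t-s)}|\beta_s|\,ds$. Cauchy–Schwarz and (6) give

$$\|Z\|^2\le2\Lambda(\Gamma)\big(J(\alpha';\mu)-J(\alpha;\mu)\big).$$

Add the same inequality with the two problems exchanged. The control costs cancel, leaving

$$\|Z\|^2\le\Lambda(\Gamma)\,\mathbb E\big[\Psi(X')-\Psi(X)\big],$$

where

$$\Psi(\gamma)=\int_0^T\big(f(\gamma_t,\mu_t)-f(\gamma_t,\mu'_t)\big)\,dt+g(\gamma_T,\mu_T)-g(\gamma_T,\mu'_T).$$

By (A), $\Psi$ is $K\mathsf d_r(\mu,\mu')$-Lipschitz for the supremum norm. So $\|Z\|^2\le K\Lambda(\Gamma)\,\mathsf d_r(\mu,\mu')\,\|Z\|$. ∎

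### Proof of Theorem 2

To transport $\mu[s,X]$ to $\mu[s',X']$, first replace $X$ by $X'$ on a mass $s$. Then move a mass $|s-s'|$ between $\nu$ and the law of $X'$. For $j=1,2$ this gives

$$\mathsf d_j\big(\mu[s,X],\mu[s',X']\big)\le s^{1/j}\|X-X'\|+|s-s'|^{1/j}\big(|\nu|+\|X'\|\big). \tag{7}$$

*Part 1.* By (4), the numbers $B(\mu^n)$ are bounded. By Lemma 3, a single $\Gamma$ is admissible for $\mu$ and all the $\mu^n$. Lemma 4 gives $X^n\to X^\mu$. By (7), $\mu^n\to\mu[p,X^\mu]$ in $\mathsf d_2$. Hence $\mu=\mu[p,X^\mu]$.

*Part 2.* Let $\rho=\lambda\Lambda(\Gamma)<1$. Apply Lemma 4 and (7) to $\mu^n$ and $\mu^0=\mu[0,X^n]$:

$$\|X^{n+1}-X^1\|\le\rho\big(|\nu|+\|X^n\|\big).$$

So $(X^n)$ is bounded, and $\delta=\limsup_{n,k\to\infty}\|X^n-X^k\|$ is finite. The same two estimates, applied to $\mu^n$ and $\mu^k$, give

$$\|X^{n+1}-X^{k+1}\|\le\rho\|X^n-X^k\|+o(1)\qquad(n,k\to\infty).$$

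Thus $\delta\le\rho\delta$, and $\delta=0$. By completeness, $X^n$ converges to a continuous process $X$. By (7), $\mu^n\to\mu[p,X]$.

*Part 3.* The first claim is Lemma 3. That lemma also bounds the drift of $X^n$ by $B(\mu^{n-1})$, so

$$\|X^n\|\le\|\xi+\sigma W\|+TB(\mu^{n-1}).$$

Also $\mathsf d_r(\mu^n,\delta_0)\le|\nu|+p^{1/r}\|X^n\|$. By (4),

$$B(\mu^n)\le b+K|\nu|+\lambda\|\xi+\sigma W\|+\lambda T\,B(\mu^{n-1}).$$

Since $B(\mu^0)\le b+K|\nu|$, induction gives $B(\mu^n)\le B$ for the stated $B$. ∎

### The smallness condition

**Comparison with [1].** There, convergence is asserted when $c_0(1+T)e^{\Gamma T}$ is "small enough", with no threshold given. As used there, $c_0$ bounds $K_f$ and $K_g$ for $r=1$, and $\Gamma$ bounds the spatial gradients of the feedbacks. We have $\lambda\le c_0(1+T)$ and $\Lambda(\Gamma)=e^{\Gamma T}\sinh(\Gamma T)/\Gamma$. So Theorem 2 applies as soon as

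$$c_0(1+T)e^{\Gamma T}<\frac{\Gamma}{\sinh(\Gamma T)},$$

where the right side is $1/T$ for $\Gamma=0$.

No absolute constant could serve as this threshold. Take $d=1$, $\xi=1$, $p=1$, $g=0$ and $f(x,\eta)=c_0\bar\eta(\bar\eta-x)$, where the bar denotes the mean. The best response is $\alpha_t=c_0\int_t^T\bar\mu_s\,ds$, so $\Gamma=0$. An equilibrium mean must solve

$$y''=-c_0y,\qquad y(0)=1,\qquad y'(T)=0 .$$

There is no solution for $c_0=\pi^2/(4T^2)$, although $c_0(1+T)\to0$ as $T\to\infty$.

**Comparison with Theorem 1.** The linear-quadratic model has unbounded gradients, so it falls outside (A). However, (1) shows that it satisfies (6) with $\theta(t,x)=x-qme^{t-T}$, so the proof of Lemma 4 applies to it. There $r=1$, $K=|q|$, $\Gamma=-1$ and $\Lambda(-1)=\kappa$. The condition $\lambda\Lambda(\Gamma)<1$ becomes exactly the sharp condition $p|c|<1$.

## References

1. R. Carmona, G. Dayanıklı, F. Delarue and M. Laurière, *From Nash Equilibrium to Social Optimum and vice versa: a Mean Field Perspective*, arXiv:2312.10526 (2023). Journal version: *From Nash Equilibrium to Social Optimum and Back: A Mean Field Perspective*.
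2. F. Delarue, *On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case*, Stochastic Process. Appl. 99 (2002), 209–286.
3. A. M. Ostrowski, *The round-off stability of iterations*, Z. Angew. Math. Mech. 47 (1967), 77–81.
4. S. B. Nadler, Jr., *Sequences of contractions and fixed points*, Pacific J. Math. 27 (1968), 579–585.
5. W. H. Fleming and H. M. Soner, *Controlled Markov Processes and Viscosity Solutions*, 2nd ed., Springer, 2006.
6. J. F. Bonnans and A. Shapiro, *Perturbation Analysis of Optimization Problems*, Springer, 2000.
7. H. Djellout, A. Guillin and L. Wu, *Transportation cost-information inequalities and applications to random dynamical systems and diffusions*, Ann. Probab. 32 (2004), 2702–2732.
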